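\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Meas}{\operatorname{Meas}}

\title{A short proof of the long time stability of KAM tori for the
derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

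\begin{document}
\maketitle
\tableofcontents

\bigskip
\centerline{\bf Abstract}
\medskip
{\small We give a short, self-contained proof of the theorem of Hu, Xue and
Yuan on the existence and long time stability of KAM tori for the derivative
nonlinear Schr\"odinger equation on the circle. The proof uses reversibility
in place of the Hamiltonian structure, and it loses no regularity.}

\medskip
{\bf Keywords.} KAM tori; Long time stability; Gauge transformation;
Reversible system; Modified Sobolev norm.

\section{Introduction and main results}

In a nondegenerate, nearly integrable Hamiltonian system of finite dimension,
most invariant tori survive the perturbation \cite{Kol,Arn63,Mos62}. The other
orbits may drift \cite{Arn64}, but the drift is slow \cite{Neh}, and it is
slower still near a surviving torus \cite{MG}. For a partial differential
equation, both the survival of tori and the size of the drift depend on
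whether the nonlinearity loses derivatives.

\medskip
\textbf{KAM theory for PDEs.}
Finite dimensional tori for bounded perturbations were constructed in
\cite{Kuk93,Way,Pos96}. For unbounded perturbations the usual scheme leaves
the normal frequencies dependent on the angles, so the homological equations
have large variable coefficients. Such equations were solved by Kuksin
\cite{Kuk97} and, in the critical case that includes the derivative nonlinear
Schr\"odinger equation (DNLS), by Liu and Yuan \cite{LY10,LY11,LY14}. They
also underlie the recent construction of full dimensional tori for a DNLS by
Wu and Yuan \cite{WY}.

\medskip
\textbf{Long time stability for PDEs.}
Near an equilibrium, stability for polynomially long times goes back to
\cite{Bou} and was put in a general form in \cite{BG}; see \cite{YZ} for
unbounded perturbations. Near a KAM torus it was proved for the semilinear
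Schr\"odinger and wave equations in \cite{CLY,CGL}. Hu, Xue and Yuan
\cite{HXY} treated the equation
\begin{equation}\label{dnls}
\ii u_t+u_{xx}-\Xi*u+\ii\epsilon(|u|^2u)_x=0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
Their proof is the only one we know for this equation. Our purpose is to
give a simpler one.

\medskip
We write $u=\sum u_je^{\ii jx}$, $\jb j=\max(1,|j|)$ and
$\|u\|_p^2=\sum\jb j^{2p}|u_j|^2$, and $d_p$ is the corresponding distance in
$H^p(\T)$. The potential acts by $(\Xi*u)_j=\xi_ju_j$, where $\xi_0=0$ and
$$\xi=(\xi_j)_{j\ne0}\in\Pi=\prod_{j\neq0}\Big[\frac1{|j|},\frac2{|j|}\Big].$$
The set $\Pi$ carries the sup distance and the product $\Meas$ of the
normalized Lebesgue measures. Fix any set $J\subset\Z\setminus\{0\}$ of
$n\geq1$ sites and any numbers $\rho_j>0$, $j\in J$. For $\epsilon=0$ the
torus
$$\cT^0=\{u:\ |ju_j|=\rho_j\text{ for }j\in J,\ u_j=0\text{ for }j\notin J\}$$
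is invariant. By a \emph{KAM torus} we mean an analytically embedded invariant
torus on which the flow is linear with Diophantine frequency. It is
\emph{linearly stable} if a bounded change of variables reduces the
linearized equation in the normal directions to a constant diagonal system
with imaginary eigenvalues.

\begin{The}\label{main}
Let $p\ge1$. There are $c,\delta_0>0$, depending only on $J,\rho,p$, with the
following property. For $0<\eta<1$ and $0<\epsilon\le c\eta^2$ there is a set
$\Pi_\eta\subset\Pi$ with $\Meas\Pi_\eta\ge1-\eta$ such that, for every
$\xi\in\Pi_\eta$:
\begin{enumerate}
\item[(1)] Equation \eqref{dnls} has a linearly stable $n$-dimensional KAM
torus $\cT_\xi\subset H^p(\T)$. It consists of functions of mean zero and is
$O(\epsilon\eta^{-2})$-close to $\cT^0$.
\item[(2)] Let $M\ge1$ be an integer with $p\ge(n+5)M+2$, and let
$0<\delta<\delta_0$. If $d_p(u(0),\cT_\xi)\le\delta$, then \eqref{dnls} has a
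unique solution $u\in C([-\delta^{-M},\delta^{-M}];H^p)$ with this initial
datum, and
$$d_p(u(t),\cT_\xi)\le2\delta\qquad\text{for all }|t|\le\delta^{-M}.$$
\end{enumerate}
\end{The}

\begin{Rem}
This contains Theorem 1.1 of \cite{HXY}. The stability statement there is
$d_{p/2}(u(t),\cT_\xi)\le2\delta$ for $|t|\le\delta^{-\mathcal M/4}$. It
assumes $0\le\mathcal M\le C(\epsilon)$ and $p\ge8C_0(\mathcal M+7)^4+1$, with
a constant $C_0>40n$, and it holds on a further subset
$\Pi_{\acute\eta}\subset\Pi_\eta$ that may depend on $\delta$. To recover it,
take $M=\lfloor\mathcal M/4\rfloor+1$ and $\Pi_{\acute\eta}=\Pi_\eta$, and note
that $(n+5)M+2\le8n(\mathcal M+1)$ and $d_{p/2}\le d_p$.
\end{Rem}

The proof has four steps. We name the source of each idea as we go.

\medskip
{\bf Step 1}: \emph{Remove the derivative.} The gauge transformation of
Hayashi and Ozawa \cite{HO}, with the primitive and the moving frame used on
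the circle by Herr \cite{Her}, makes \eqref{dnls} semilinear (Section 6). We
do not follow the symplectic form through this transformation. We keep only
reversibility and the invariance under translations and phase rotations.

\medskip
{\bf Step 2}: \emph{Construct the torus in $\ell^1$.} We use a reversible KAM
scheme in the tradition of \cite{Mos67}; see \cite{ZGY,BBP} for PDEs. As in
\cite{Rus,Pos11}, the convergence is only linear. In $\ell^1$ the homological
equation is solved by entrywise division. The changes of variables are affine
in the normal directions, so they converge on a fixed neighborhood of the
torus. The small divisors are cut off, a familiar device, so the scheme runs
for every $\xi$ and one measure estimate suffices (Sections 3 and 4.2).

\medskip
{\bf Step 3}: \emph{Recover Sobolev estimates afterwards.} A bounded
holomorphic map on a ball of $\ell^1$ has bounded Taylor coefficients (see
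\cite{Rya}). Together with conservation of momentum this gives tame estimates
in all Sobolev spaces, much as in \cite{YZ,HXY}. So no tame norm has to be
carried through the iteration (Section 5).

\medskip
{\bf Step 4}: \emph{Correct the norm.} We add finitely many terms to the
squared distance from the torus to make it almost conserved. Reversibility
removes every resonant term, in the tangential and the normal directions
alike (Section 4). This is the direct construction of formal integrals of
\cite{DGGS,Gio}. Faou and Gr\'ebert \cite{FG} applied it to reversible PDEs
near the origin, and we adapt it to a torus. Measuring small divisors without
the two largest indices is the idea of \cite{BG}.

\medskip
What is new is the combination of these tools. It replaces four parts of
\cite{HXY}: the homological equations with variable coefficients, the Poisson
bracket estimates, the Birkhoff normal form with a cut-off depending on
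$\delta$, and the further normal form depending on the initial datum. No
result of the papers cited above is used in the proof.

\section{KAM theorem}

\subsection{Preliminary}

\subsubsection{Reversible formulation of the DNLS equation}

Let $D=-\ii\partial_x$, let $[f]$ be the mean of $f$, and put $\mu=[|u|^2]$.
The equation
\begin{equation}\label{moving}
\ii u_t=D^2u+\Xi*u+\epsilon D\big((|u|^2-2\mu)u\big)
\end{equation}
conserves $\mu$. If $u$ solves it, then $u(t,x-2\epsilon\mu t)$ solves
\eqref{dnls}. We describe $u$ by
$$w=[u]+Du,\qquad\text{so that}\qquad\|w\|_{p-1}=\|u\|_p .$$

The group $\T^2$ acts by $w_j\mapsto e^{\ii(\psi+j\psi')}w_j$. Maps and vector
fields that commute with this action are called \emph{equivariant}. Let $S$ be
the involution $w_j\mapsto\bar w_j$. A vector field $X$ is \emph{reversible}
if $X\circ S=-SX$. We treat $w_j$ and $\bar w_j$ as independent complex
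variables, and call a holomorphic map or field \emph{real} if it respects the
subspace on which they are conjugate. A field is \emph{admissible} if it is
real, equivariant and reversible. The field of \eqref{moving} has these three
properties.

The symbol $|\cdot|_1$ denotes the $\ell^1$ norm of a sequence, or of the
Fourier coefficients of a function. For a family $f(\xi)$ in a normed space,
$|f|^\Pi$ is the larger of its supremum and its Lipschitz constant on $\Pi$.

\begin{Pro}\label{gauge}
Fix a ball $\mathcal B$ about $0$ in $\ell^1$. For small $\epsilon$ there are
holomorphic maps $\cG^{-1}(v)$ and $B(v;\xi)$ of $(v,\bar v)\in\mathcal B$
into $\ell^1$ with the following properties.
\begin{enumerate}
\item[(a)] $|\cG^{-1}(v)-v|_1\le C\epsilon$ and $|B|_1^\Pi\le C$ on
$\mathcal B$. The map $\cG^{-1}$ is real, equivariant and independent of
$\xi$, and the field $-\ii B$ is admissible.
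\item[(b)] Let $v(t)$ be a real $C^1$ curve in $\mathcal B$ that satisfies,
mode by mode,
\begin{equation}\label{semi}
\ii v_t=D^2v+\Xi*v+\epsilon B(v;\xi).
\end{equation}
If $w(t)=\cG^{-1}(v(t))$ lies in $H^3$, then it gives a solution of
\eqref{moving}.
\end{enumerate}
\end{Pro}

The proof is in Section 6. Near the torus we use the polar coordinates
$v=W_0(\theta,\zeta)$, $\zeta=(y,z,\bar z)$, given by
$$v_j=(\rho_j+y_j)e^{\ii\theta_j}\quad(j\in J),\qquad v_j=z_j\quad(j\notin J).$$
In them $S(\theta,y,z,\bar z)=(-\theta,y,\bar z,z)$, and $\T^2$ translates
$\theta_j$ by $\psi+j\psi'$. For a real sequence $\omega=(\omega_j)_{j\in\Z}$
let $N_\omega$ be the field
$$\dot\theta_j=-\omega_j,\qquad\dot y_j=0,\qquad
\dot z_j=-\ii\omega_jz_j,\qquad\dot{\bar z}_j=\ii\omega_j\bar z_j .$$
Then \eqref{semi} becomes $N_\lambda+P_0$, where $\lambda_j=j^2+\xi_j$ and
$P_0$ is the field $-\ii\epsilon B$ in polar coordinates.

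\subsubsection{Some notations}

We index $\zeta$ by the set $\cI$ of pairs $a=(j,\iota)$, where
$\zeta_{(j,0)}=y_j$ for $j\in J$, and $\zeta_{(j,1)}=z_j$,
$\zeta_{(j,-1)}=\bar z_j$ for $j\notin J$. Put $\jb a=\jb j$ and
$\be_a=\iota\be_j$, where $(\be_j)$ is the standard basis of the integer
sequences on $\Z$. The space $\ell^2_q$ has the norm
$$\|\zeta\|_q^2=\sum_{j\in J}\jb j^{2q}|y_j|^2
+\tfrac12\sum_{j\notin J}\jb j^{2q}\big(|z_j|^2+|\bar z_j|^2\big).$$
Note that $\sum_a\jb a^{q-1}|\zeta_a|\le C\|\zeta\|_q$.

Let $\cD(s,r)=\{|\mathrm{Im}\,\theta|_\infty<s,\ |\zeta|_1<r\}$. For a
holomorphic vector field $X=(X^\theta,X^\zeta)$ on this domain, put
$$|X|_{(r)}=\max\big(|X^\theta|_\infty,\ r^{-1}|X^\zeta|_1\big),\qquad
|X|_{s,r}=\sup_{\cD(s,r)}|X|_{(r)},$$
$$X^{low}=\big(X^\theta(\theta,0),\ X^\zeta(\theta,0)
+\partial_\zeta X^\zeta(\theta,0)\zeta\big),\qquad X^{high}=X-X^{low}.$$
We call $X$ \emph{affine} if $X=X^{low}$. With $r_0=\frac12\min\rho_j$,
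Proposition \ref{gauge} shows that $P_0$ is admissible and
\begin{equation}\label{P0}
|P_0|^\Pi_{1,r_0}\le C\epsilon .
\end{equation}

For $k\in\Z^J$ and $\ba=(a_1,\dots,a_m)\in\cI^m$, the monomial
$e^{\ii k\cdot\theta}\zeta_\ba=e^{\ii k\cdot\theta}\zeta_{a_1}\cdots\zeta_{a_m}$
has the \emph{character}
$$l(k,\ba)=k+\be_{a_1}+\dots+\be_{a_m}.$$
Its derivative along $N_\omega$ is $-\ii\,\omega\cdot l(k,\ba)$ times itself.
When the monomial occurs in the component $b$ of a field, its character is
$l(k,\ba)-\be_b$, with $\be_b=0$ for the $\theta$-components. Both $S$ and
complex conjugation change the sign of a character. Equivariance means that
all characters lie in
$$\Lambda=\Big\{l\text{ finitely supported}:\ \sum l_j=\sum jl_j=0\Big\}.$$
We write $|l|=\sum|l_j|$ and $\jb k=\max(1,|k|)$.

\begin{defn}\label{nonres}
Write $l=k+\sum_{i=1}^{m(l)}\iota_i\be_{j_i}$, where $k\in\Z^J$,
$m(l)=\sum_{j\notin J}|l_j|$, $\iota_i=\pm1$, $j_i\notin J$ and
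$|j_1|\ge|j_2|\ge\cdots$. Put
$$\Delta(l)=\jb k\prod_{i\ge3}\jb{j_i},\qquad\tau=n+5 .$$
We say that $\omega$ is \emph{$(\gamma,m)$-non-resonant} if
$|\omega\cdot l|\ge\gamma\Delta(l)^{-\tau}$ for all
$l\in\Lambda\setminus\{0\}$ with $m(l)\le m$.
\end{defn}

\subsection{The abstract results}

\begin{The}[KAM theorem]\label{kam}
There are $c_*,C>0$, depending only on $n$, with the following property. Let
$0<\gamma\le1$, and let $P_0(\xi)$ be admissible fields with
$|P_0|^\Pi_{1,r_0}\le\varepsilon\le c_*\gamma^2$. Then for every $\xi\in\Pi$
there are a real sequence $\omega$, a real equivariant holomorphic map
$\Psi:\cD(\frac12,\frac{r_0}2)\to\cD(1,r_0)$ and an admissible field $P$ with
$P^{low}=0$, such that
$$|\omega-\lambda|_\infty^\Pi\le2\varepsilon,\qquad
|\Psi-\mathrm{id}|^\Pi_{1/2,r_0/2}\le C\varepsilon\gamma^{-2},\qquad
|P|_{1/2,r_0/2}\le C\varepsilon .$$
If $\omega(\xi)$ is $(\gamma,2)$-non-resonant, then at all points with
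$\sum\jb a^2|\zeta_a|<\infty$ we have, component by component,
\begin{equation}\label{conj}
d\Psi\,(N_\omega+P)=(N_\lambda+P_0)\circ\Psi .
\end{equation}
\end{The}

\begin{The}[Long time stability]\label{stab}
Let $M\ge1$ be an integer, $q\ge\tau M+1$ and $0<\gamma\le1$. Let $\omega$ be
$(\gamma,M+2)$-non-resonant, and let $P$ be admissible with $P^{low}=0$ and
$|P|_{1/2,r}\le\gamma$. There is $\delta_0>0$, depending only on $J,r,q$, such
that for $0<\delta<\delta_0$ every real solution of $N_\omega+P$ with
$\|\zeta(0)\|_q\le\frac54\delta$ exists in $\T^n\times\ell^2_q$ for
$|t|\le\delta^{-M}$, and satisfies $\|\zeta(t)\|_q\le\frac32\delta$ there.
\end{The}

\section{Proof of Theorem \ref{kam}}

In this section the constants depend only on $n$.

\subsection{The homological equation}

Consider a field $N_\omega+P$. Write
$P^{low}=\sum_k(f_k,\,g_k+A_k\zeta)e^{\ii k\cdot\theta}$, and let $R$ be the
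part of this sum with $|k|\le K$. Let $R_l$ collect the monomials of $R$ with
character $l$. Given a bounded family of numbers $\chi=(\chi_l)$, define
\begin{equation}\label{step}
\begin{gathered}
\hat N=R_0,\qquad F=\sum_{l\ne0}\ii\chi_lR_l,\qquad\Phi=\mathrm{id}+F,\\
P_+=(d\Phi)^{-1}\big(P\circ\Phi-R-dF\,\hat N\big).
\end{gathered}
\end{equation}
These formulas do not involve $\omega$. Suppose that
$\chi_l=1/(\omega\cdot l)$ for every $l\ne0$ occurring in $R$. Then $F$ solves
the homological equation $dF\,N_\omega-dN_\omega\,F=R-\hat N$. Since
$N_\omega\circ\Phi=N_\omega+dN_\omega\,F$, this gives
\begin{equation}\label{oneconj}
d\Phi\,(N_\omega+\hat N+P_+)=(N_\omega+P)\circ\Phi .
\end{equation}

Suppose instead only that $P$ is admissible and that $\chi_l$ is real and odd
in $l$. Then $\Phi$ is real, equivariant and commutes with $S$, so $P_+$ is
admissible. The $\theta$-components of $\hat N$ are real constants. Its
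$y$-components depend only on $y$, so they vanish by reversibility. Its
remaining part is diagonal, with entries that are imaginary by reversibility
and reality. Hence
\begin{equation}\label{hatN}
\hat N=N_{\hat\omega},\qquad\hat\omega\text{ real and linear in }P,\qquad
|\hat\omega|_\infty\le|P|_{s,r}.
\end{equation}

\subsection{Estimate of the new perturbation}

The next lemma requires no symmetry of $P$ or $\chi$.

\begin{Lem}\label{steplem}
There is $C_1\geq2$ with the following property. Let $0<4\sigma\le s\le1$,
$K\ge1$, $0<\kappa\le1/C_1$, $|P|_{s,r}\le\varepsilon$ and $|\chi_l|\le L$.
Assume that
$$\beta:=K^nL\varepsilon/\sigma\le\kappa^2,\qquad
\sum_{|k|>K}e^{-|k|\sigma}\le\kappa^2 .$$
Then $|F|_{s,r'}\le C_1\beta\sigma$ for all $r'\ge r$, and
$|P_+|_{s-2\sigma,\kappa r}\le C_1\kappa\varepsilon$.
\end{Lem}

\begin{proof}
By Cauchy's estimate, $|f_k|_\infty$, $r^{-1}|g_k|_1$ and
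$\|A_k\|_{\ell^1\to\ell^1}$ are at most $\varepsilon e^{-|k|s}$. The norm of a
matrix on $\ell^1$ is the supremum of its absolute column sums. So multiplying
the entries by numbers of modulus at most $L$ multiplies the norm by at most
$L$. This gives the bound on $F$. It also gives
$$|\hat N|_{s,r}\le2\varepsilon,\qquad|P^{high}|_{s,r}\le3\varepsilon,\qquad
|P^{low}-R|_{s-\sigma,r}\le2\kappa^2\varepsilon .$$
In the norm $|\cdot|_{(r)}$, the domain $\cD(s-2\sigma,r/2)$ is at distance at
least $2\sigma$ from the boundary of $\cD(s,r)$. On the smaller domain,
Cauchy's estimate therefore gives $\|dF\|\le C\beta\le\frac12$ and
$|P\circ\Phi-P|_{(r)}\le C\beta\varepsilon$. Inserting these bounds in
\eqref{step}, we get
$$|P_+-P^{high}|_{s-2\sigma,r/2}\le C\kappa^2\varepsilon .$$
Passing to the radius $\kappa r$ costs at most a factor $1/\kappa$. The two
components of $P^{high}$ vanish at $\zeta=0$ to first and second order, so the
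Schwarz lemma gives $|P^{high}|_{s,\kappa r}\le3\kappa\varepsilon$.
\end{proof}

\subsection{Iteration and convergence}

Let $\vartheta=4^{-(n+2\tau+2)}$ and $\kappa=\vartheta/(2C_1)$. For $\nu\ge0$
put
$$\varepsilon_\nu=\vartheta^\nu\varepsilon,\qquad r_\nu=\kappa^\nu r_0,\qquad
s_\nu=\tfrac12+2^{-\nu-1},\qquad\sigma_\nu=2^{-\nu-3},$$
$$K_\nu=4^\nu K_0,\qquad\alpha_\nu=\tfrac12\gamma K_\nu^{-\tau},\qquad
L_\nu=6K_\nu\alpha_\nu^{-2}.$$
Fix $K_0\geq1$ so large that $\sum_{|k|>K_\nu}e^{-|k|\sigma_\nu}\le\kappa^2$
for all $\nu$. This is possible because $K_\nu\sigma_\nu=2^{\nu-3}K_0$. Then
$$\beta_\nu:=K_\nu^nL_\nu\varepsilon_\nu/\sigma_\nu
=C\,2^{-\nu}\varepsilon\gamma^{-2},$$
and $4\beta_\nu\le\kappa^2$ if $c_*$ is small.

Start from $\omega^0=\lambda$ and $P_0$. Given $\omega^\nu$ and $P_\nu$, apply
\eqref{step} with $K=K_\nu$ and
$$\chi^\nu_l=\frac{\omega^\nu\cdot l}
{\max\big((\omega^\nu\cdot l)^2,\alpha_\nu^2\big)},\qquad|l|\le K_\nu+2 .$$
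This defines $F_\nu$, $\Phi_\nu$, $P_{\nu+1}=P_+$ and
$\omega^{\nu+1}=\omega^\nu+\hat\omega$ for \emph{every} $\xi\in\Pi$.

\begin{Lem}[Iterative lemma]\label{iter}
For all $\nu$, the field $P_\nu$ is admissible, and
$$|P_\nu|^\Pi_{s_\nu,r_\nu}\le\varepsilon_\nu,\qquad
|\omega^{\nu+1}-\omega^\nu|^\Pi_\infty\le\varepsilon_\nu,\qquad
|F_\nu|^\Pi_{s_\nu,r_0}\le2C_1\beta_\nu\sigma_\nu .$$
\end{Lem}

\begin{proof}
Assume the claims on $P_0,\dots,P_\nu$. By \eqref{hatN} we have the bounds on
the frequencies up to this step, so $\omega^\nu$ is $2$-Lipschitz in $\xi$.
The function $x/\max(x^2,\alpha^2)$ is odd, bounded by $\alpha^{-1}$ and
$\alpha^{-2}$-Lipschitz. Hence $|\chi^\nu_l|^\Pi\le L_\nu$, and $P_{\nu+1}$ is
admissible. The bound on $F_\nu$ follows from Lemma \ref{steplem}, because $F$
is bilinear in $(P,\chi)$.

Give pairs $(P,\chi)$ the norm
$\max(|P|_{s_\nu,r_\nu}/\varepsilon_\nu,\ |\chi|_\infty/L_\nu)$. On the complex
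ball of radius $2$, the map $(P,\chi)\mapsto P_+$ is holomorphic. By Lemma
\ref{steplem} it is bounded there by
$2C_1\kappa\varepsilon_\nu=\varepsilon_{\nu+1}$, in the norm
$|\cdot|_{s_{\nu+1},r_{\nu+1}}$. By Cauchy's estimate it is
$\varepsilon_{\nu+1}$-Lipschitz on the closed unit ball. Finally,
$\xi\mapsto(P_\nu,\chi^\nu)$ is a $1$-Lipschitz map into that ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kam}]
The sequence $\omega^\nu$ converges to a limit $\omega$, with
$|\omega-\omega^\nu|^\Pi_\infty\le2\varepsilon_\nu$.

We now use the norm $|\cdot|_{(r_0)}$ and the domains
$\cD_\nu=\cD(s_\nu,s_\nu r_0)$, all of which contain
$\cD(\frac12,\frac{r_0}2)$. By Lemma \ref{iter}, $\Phi_\nu$ maps $\cD_{\nu+1}$
into $\cD_\nu$, and $\|dF_\nu\|\le C\beta_\nu$ on $\cD_{\nu+1}$. So
$\Psi_\nu=\Phi_0\circ\dots\circ\Phi_{\nu-1}$ is defined on $\cD_\nu$ and
satisfies $\|d\Psi_\nu-\mathrm{Id}\|\le C\beta_0\le\frac12$. Consequently
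$|\Psi_{\nu+1}-\Psi_\nu|\le2|F_\nu|$, and the Lipschitz constants in $\xi$ obey
$\mathrm{Lip}\,\Psi_{\nu+1}\le\mathrm{Lip}\,\Psi_\nu+2\,\mathrm{Lip}\,F_\nu$.
Thus $\Psi_\nu$ converges uniformly on $\cD(\frac12,\frac{r_0}2)$ to a map
$\Psi$ with the stated bound.

Formula \eqref{step} extends each $P_\nu$ to $\cD_\nu$. If $F$ and $X$ are
affine, then so are $dF\,X$, $(d\Phi)^{-1}X$ and $X\circ\Phi$. Write
$\Phi^*X=(d\Phi)^{-1}X\circ\Phi$. By \eqref{step},
$P_{\nu+1}-\Phi_\nu^*P_\nu$ is affine, and by induction so is
$P_\nu-\Psi_\nu^*P_0$. Therefore
$$P_\nu=P_\nu^{low}+(\Psi_\nu^*P_0)^{high}.$$
Since $|P_\nu^{low}|_{s_\nu,r_0}\le2\varepsilon_\nu$, the fields $P_\nu$
converge locally uniformly on $\cD(\frac12,\frac{r_0}2)$ to
$P=(\Psi^*P_0)^{high}$. This field is admissible and is bounded by
$C\varepsilon$.

Finally, let $\omega(\xi)$ be $(\gamma,2)$-non-resonant. A character $l\neq0$
that occurs at step $\nu$ has $m(l)\le2$, $\Delta(l)\le K_\nu$ and
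$|l|\le3K_\nu$. Hence
$$|\omega^\nu\cdot l|\ge2\alpha_\nu-6K_\nu\varepsilon_\nu
=2\alpha_\nu-L_\nu\varepsilon_\nu\alpha_\nu^2\ge\alpha_\nu .$$
So $\chi^\nu_l=1/(\omega^\nu\cdot l)$, and \eqref{oneconj} holds at every step,
at the points with $\sum\jb a^2|\zeta_a|<\infty$. Each $\Phi_\nu$ preserves
this condition, since by equivariance it couples only indices with
$\jb a\le C(J,\nu)\jb b$ and $\jb b\le C(J,\nu)\jb a$. Composing the steps, we
get $d\Psi_\nu(N_{\omega^\nu}+P_\nu)=(N_\lambda+P_0)\circ\Psi_\nu$. Letting
$\nu\to\infty$ in each component gives \eqref{conj}.
\end{proof}

\section{Long time stability theorem}

\subsection{The homological equation for the modified norm}

We work under the hypotheses of Theorem \ref{stab}. In Sections 4.1 and 4.3,
constants depend only on $J,r,q$ and on the degrees involved. Write
$P=\sum_{i\ge1}P^{(i)}$, where $P^{(i)}$ has $\theta$-component of degree $i$
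and $\zeta$-component of degree $i+1$ in $\zeta$. Each $P^{(i)}$ is admissible.

For $m\ge2$, $0\le h\le q-1$ and $\ba\in\cI^m$, define the weight
$$\mathrm w_h(\ba)=\max_{i<i'}\big(\jb{a_i}\jb{a_{i'}}\big)^{q-h}
\prod_{i=1}^m\jb{a_i}^h .$$
The two largest indices thus carry the exponent $q$, and the others carry $h$.
Let $\cE_m^h$ be the space of series
$$E=\sum_{l(k,\ba)\in\Lambda}E_{k,\ba}\,e^{\ii k\cdot\theta}\zeta_\ba,
\qquad|E_{k,\ba}|\le\varphi(k)\,\mathrm w_h(\ba),$$
where $\ba\in\cI^m$, the coefficients are symmetric in $\ba$, and $\varphi(k)$
decays faster than any power of $|k|$. We call $E$ \emph{even} or \emph{odd}
if $E\circ S=E$ or $E\circ S=-E$.

\begin{Lem}\label{class}
Let $E,Q\in\cE_m^h$.
\begin{enumerate}
\item[(a)] For real $\theta$ we have, with absolute convergence,
$$|E|+|\partial_\theta E|\le C\|\zeta\|_q^m,\qquad
|\partial_\zeta E\,\zeta'|\le C\|\zeta\|_q^{m-1}\|\zeta'\|_q .$$
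\item[(b)] $\gamma^{-1}dE\,P^{(i)}\in\cE_{m+i}^h$, and it is odd if $E$ is
even.
\item[(c)] Let $Q$ be odd, $m\le M+2$ and $h+\tau\le q-1$. Then there is an
even $E'\in\cE_m^{h+\tau}$ with $dE'\,N_\omega=-\gamma Q$, term by term.
\end{enumerate}
The bounds in the conclusions depend on $E$ and $Q$ only through $\varphi$,
and they do not depend on $\gamma$.
\end{Lem}

\begin{proof}
(a) Bound the maximum in $\mathrm w_h$ by the sum over the pairs $i<i'$. Fix
$k$ and all indices other than $a_i,a_{i'}$. Because $l(k,\ba)\in\Lambda$, each
of $a_i,a_{i'}$ determines the other up to $n+2$ choices. Sum over this pair
by the Cauchy--Schwarz inequality. Sum over each other index using
$\sum\jb a^h|\zeta_a|\le C\|\zeta\|_q$, and then sum over $k$. The argument
allows a different vector in each slot.

(b) Before symmetrization, the coefficient of $\partial_\zeta E\,P^{(i),\zeta}$
at $(k,(\ba',\ba''))$, with $\ba'\in\cI^{i+1}$ and $\ba''\in\cI^{m-1}$, is
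$$m\sum_{k'}\sum_bP^b_{k',\ba'}\,E_{k-k',(b,\ba'')}.$$
By Lemma \ref{tame}(a), $\sum_b|P^b_{k',\ba'}|\le C\gamma e^{-|k'|/2}$, and in
every nonzero term $\jb b$ is at most $C\jb{k'}$ times the largest index of
$\ba'$. The weight $\mathrm w_h$ does not decrease when an index is enlarged or
appended. It grows by at most $t^q$ when one $\jb{a_i}$ is multiplied by
$t\ge1$. Hence
$$\mathrm w_h(b,\ba'')\le C\jb{k'}^q\,\mathrm w_h(\ba',\ba''),$$
and the sum over $k'$ is a convolution of rapidly decaying sequences. The term
$\partial_\theta E\,P^{(i),\theta}$ is treated in the same way; there indices
are only appended, and $\varphi(k)$ is replaced by $|k|\varphi(k)$. The
characters stay in $\Lambda$ by equivariance. The parity follows from
$P^{(i)}\circ S=-SP^{(i)}$.

(c) A monomial of character $0$ is a product of factors $y_j$ and
$z_j\bar z_j$, so it is fixed by $S$. Since $Q$ is odd, it contains no such
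monomial. We may therefore set
$$E'_{k,\ba}=\frac{\gamma\,Q_{k,\ba}}{\ii\,\omega\cdot l(k,\ba)}$$
when $l(k,\ba)\in\Lambda\setminus\{0\}$, and $E'_{k,\ba}=0$ otherwise. The
series $E'$ is even, because $S$ changes the sign of the divisor. The indices
of $l(k,\ba)$ outside $J$ are obtained from those of $\ba$ by deleting some.
So $m(l(k,\ba))\le m$ and
$\Delta(l(k,\ba))^\tau\mathrm w_h(\ba)\le\jb k^\tau\mathrm w_{h+\tau}(\ba)$.
The non-resonance condition now gives $E'\in\cE_m^{h+\tau}$.
\end{proof}

\subsection{Measure estimate}

\begin{Lem}\label{meas}
Let $\omega:\Pi\to\R^\Z$ satisfy $|\omega-\lambda|_\infty^\Pi\le\frac14$.
\begin{enumerate}
\item[(a)] If $l\ne0$ and $|l_0|\le\frac12|l|$, then
$\Meas\{|\omega\cdot l|<\alpha\}\le8\alpha\max_{l_j\ne0}|j|$.
\item[(b)] For each $m\ge2$ there is $c_m\in(0,1]$, depending only on $J$ and
$m$, such that for $0<\eta<1$ the sequence $\omega(\xi)$ is
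$(c_m\eta,m)$-non-resonant outside a set of measure at most $2^{-m}\eta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Freeze the $\xi_j$ with $l_j=0$. The remaining ones fill a finite
dimensional box. Along a line $\xi+t(\operatorname{sign}l_j)_{j\ne0}$, the
function $\omega\cdot l$ increases at a rate at least
$\frac12|l|-\frac14|l|$. So the line meets the set in question for a time at
most $8\alpha/|l|$. These lines enter the box through at most $|l|$ faces, one
for each $j\ne0$ with $l_j\ne0$. The area of the $j$-th face is $|j|$ times the
volume of the box. Fubini's theorem gives the claim.

(b) Let $l\in\Lambda\setminus\{0\}$ with $m(l)\le m$, written as in Definition
\ref{nonres}, and put $\Delta=\Delta(l)$. Part (a) applies to $l$, because
$\sum l_j=0$. We claim that if $|\omega\cdot l|<1$ for some $\xi$, then
\begin{equation}\label{top}
\max_{l_j\ne0}|j|\le C_m\Delta^2 .
\end{equation}
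For $m(l)\le1$ this follows from $\sum jl_j=0$. For $m(l)\ge2$, that relation
and the bound $|\omega_j-j^2|\le3$ give
$$|\iota_1j_1+\iota_2j_2|\le C_m\Delta,\qquad
|\iota_1j_1^2+\iota_2j_2^2|\le C_m\Delta^2 .$$
If $\iota_1=\iota_2$, the second inequality bounds $j_1$ and $j_2$. Otherwise
$j_1\ne j_2$, so $|j_1+j_2|\le|j_1^2-j_2^2|$, and both $j_1+j_2$ and $j_1-j_2$
are $O(\Delta^2)$. This proves \eqref{top}.

Fix $k$ and $(\iota_i,j_i)_{i\ge3}$, which determine $\Delta$. At most
$C_m\Delta^2$ vectors $l\in\Lambda$ with these data satisfy \eqref{top}, since
$j_1$ and the signs determine $j_2$. For $\gamma\le1$, part (a) shows that each
of them excludes a set of measure at most $C_m\gamma\Delta^{2-\tau}$. As
$4-\tau=-n-1$, the total excluded measure is at most
$$C_m\gamma\sum_{k\in\Z^J}\jb k^{-n-1}\Big(\sum_{j\in\Z}\jb j^{-n-1}\Big)^{m}
\le C_m'\gamma .$$
Take $\gamma=c_m\eta$ with $c_m$ small.
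\end{proof}

\subsection{Proof of Theorem \ref{stab}}

By Lemma \ref{tame}(b), $P$ is bounded and Lipschitz on a neighborhood of
$\T^n\times\{0\}$ in $\T^n\times\ell^2_q$. The flow of $N_\omega$ preserves
$\|\zeta\|_q$. So Duhamel's formula gives a unique local solution, which
continues as long as $\|\zeta\|_q$ stays small.

Let
$$E_2=\sum_{j\in J}\jb j^{2q}y_j^2+\sum_{j\notin J}\jb j^{2q}z_j\bar z_j .$$
This is an even element of $\cE_2^0$. It satisfies $dE_2\,N_\omega=0$, and it
equals $\|\zeta\|_q^2$ at real points. By Lemma \ref{class}(b) and (c), we can
find successively even series $E_m\in\cE_m^{(m-2)\tau}$ such that
\begin{equation}\label{rec}
dE_m\,N_\omega=-\sum_{i=1}^{m-2}dE_{m-i}\,P^{(i)},\qquad3\le m\le M+2 .
\end{equation}
The largest exponent used is $M\tau\le q-1$.

Put $E=E_2+\dots+E_{M+2}$, and differentiate it along a solution, one monomial
at a time. This is legitimate: by Lemma \ref{class}(a) and \eqref{rec}, the
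resulting series converge absolutely, with bounds uniform in time. The terms
of degree at most $M+2$ cancel by \eqref{rec}, and what remains is
$$\frac{dE}{dt}=\sum_{m=2}^{M+2}dE_m\Big(\sum_{i>M+2-m}P^{(i)}\Big).$$
Lemmas \ref{class}(a) and \ref{tame}(b) now give
$$\Big|\frac{dE}{dt}\Big|\le C\|\zeta\|_q^{M+3},\qquad
\big|E-\|\zeta\|_q^2\big|\le C\|\zeta\|_q^3 .$$
As long as $\|\zeta\|_q\le\frac32\delta$ and $|t|\le\delta^{-M}$, it follows
that
$$\|\zeta(t)\|_q^2\le\tfrac{25}{16}\delta^2+C\delta^3+C|t|\delta^{M+3}
\le\tfrac{25}{16}\delta^2+2C\delta^3<\tfrac94\delta^2 ,$$
provided $\delta$ is small. The theorem follows by continuity. \qed

\subsection{Proof of the main Theorem \ref{main}}

Here constants depend only on $J,\rho,p$, and $c$ is decreased when necessary.
Put $q=p-1$. Take for $\mathcal B$ in Proposition \ref{gauge} twice a ball that
contains $W_0(\cD(1,r_0))$. By \eqref{P0}, Theorem \ref{kam} applies with
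$\varepsilon=C\epsilon$ and $\gamma=c_2\eta$, where $c_2$ comes from Lemma
\ref{meas}. Define
$$W=\cG^{-1}\circ W_0\circ\Psi .$$
This map is real and equivariant, and
$|W-W_0|_1^\Pi\le C\epsilon\eta^{-2}$ on $\cD(\frac12,\frac{r_0}2)$. We apply
Lemma \ref{tame} to $W-W_0$. We regard $w=W(\theta,\zeta)$ as a description of
$u$, and set $\cT_\xi=W(\T^n\times\{0\})$. This is an analytically embedded
torus in every Sobolev space. It is $O(\epsilon\eta^{-2})$-close to $\cT^0$ in
$H^p$, and it is invariant under translations and phase rotations.

\medskip
\emph{The parameter set.} Let $\mu_\xi$ be the value of $\mu$ at $W(0,0)$, and
put $\tilde\omega_j=\omega_j+2\epsilon\mu_\xi j$. Then
$|\tilde\omega_j-\lambda_j|^\Pi\le C\epsilon\le\frac14$ for $j\in J$. Let
$\Pi_\eta$ be the set of $\xi$ such that $\omega(\xi)$ is
$(c_m\eta,m)$-non-resonant for all $m\ge2$, and
$$|\tilde\omega\cdot k|\ge c'\eta|k|^{-\tau}\qquad
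\text{for all }k\in\Z^J\setminus\{0\}.$$
By Lemma \ref{meas}(b), the first requirement removes measure at most $\eta/2$.
By Lemma \ref{meas}(a), which involves only the components $j\in J$ here, so
does the second if $c'=c'(J)$ is small. From now on $\xi\in\Pi_\eta$.

Let $(\theta,\zeta)(t)$ be a small real solution of $N_\omega+P$ that is
continuous in $\T^n\times\ell^2_3$. It is $C^1$ in $\T^n\times\ell^1$, and by
\eqref{conj} the curve $W_0\circ\Psi(\theta,\zeta)$ solves \eqref{semi}. By
Lemma \ref{tame}, $W(\theta,\zeta)\in H^3$. So by Proposition \ref{gauge}(b),
\emph{$W$ maps such solutions to solutions of \eqref{moving}}.

\medskip
\emph{Proof of (1).} Since $P^{low}=0$, the torus $\cT_\xi$ is invariant under
\eqref{moving}, with flow $\dot\theta_j=-\omega_j$. The restriction of $\mu$ to
the torus is invariant under this flow and under $\T^2$. Its harmonics $k$
therefore satisfy $k\in\Lambda$ and $\omega\cdot k=0$, which forces $k=0$. So
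$\mu=\mu_\xi$ on $\cT_\xi$.

Equation \eqref{dnls} differs from \eqref{moving} by $2\epsilon\mu$ times the
generator of translations. As $W$ is equivariant, in the coordinates
$(\theta,\zeta)$ equation \eqref{dnls} is the field
$$N_{\tilde\omega}+P+2\epsilon(\mu-\mu_\xi)N_{(j)_{j\in\Z}} .$$
The last two terms have $\theta$-component $O(\zeta)$ and $\zeta$-component
$O(\zeta^2)$. So the flow on $\cT_\xi$ is $\dot\theta_j=-\tilde\omega_j$, with
Diophantine frequency, and the linearized normal equation is
$$\dot y=0,\qquad\dot z_j=-\ii\tilde\omega_jz_j .$$
Give real tangent vectors $(\theta',\zeta')$ the norm
$\big(\sum_{j\in J}\jb j^{2q}\rho_j^2\theta_j'^2+\|\zeta'\|_q^2\big)^{1/2}$.
Then $dW_0(\theta,0)$ is an isometry onto $H^q$. By Lemma \ref{tame}(c),
$dW(\theta,0)$ differs from it by $O(\epsilon\eta^{-2})$. It is therefore
bounded with bounded inverse, which proves linear stability in $H^p$. Finally,
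$[u]$ is conserved, so it is constant on $\cT_\xi$. It vanishes there because
the torus is invariant under phase rotations.

\medskip
\emph{Proof of (2).} Now $q\ge\tau M+1\geq3$. By Lemma \ref{tame}(b), for small
$c$ and $\delta$ and every real $\theta_0$,
\begin{equation}\label{neariso}
\|dW-dW_0(\theta_0,0)\|\le C(\epsilon\eta^{-2}+\delta)\le\tfrac15
\quad\text{within distance }2\delta\text{ of }(\theta_0,0).
\end{equation}
Choose $\theta_0$ with $\|w(0)-W(\theta_0,0)\|_q\le\delta$. By \eqref{neariso}
and the contraction principle, $w(0)=W(\theta(0),\zeta(0))$ for some point with
$\|\zeta(0)\|_q\le\frac54\delta$. Since $M\le p$, for small $c$ we have
$|P|_{1/2,r_0/2}\le C\epsilon\le c_{M+2}\eta$. So Theorem \ref{stab} applies
with $\gamma=c_{M+2}\eta$, and gives $\|\zeta(t)\|_q\le\frac32\delta$ for
$|t|\le\delta^{-M}$. The curve $W(\theta(t),\zeta(t))$ solves \eqref{moving},
and by \eqref{neariso}
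$$\|W(\theta(t),\zeta(t))-W(\theta(t),0)\|_q
\le\tfrac65\cdot\tfrac32\,\delta<2\delta .$$
Translating in $x$ by $2\epsilon\mu t$ gives a solution of \eqref{dnls} and
does not change the distance to $\cT_\xi$.

It remains to prove uniqueness. Let $u_1,u_2\in C(H^2)$ solve \eqref{dnls}, and
put $f=u_1-u_2$. Then $|u_1|^2u_1-|u_2|^2u_2=af+b\bar f$, with
$a=|u_1|^2+|u_2|^2$ and $b=u_1u_2$. Integration by parts gives
$$\frac d{dt}\int|f|^2
=-\epsilon\int\big(a_x|f|^2+\mathrm{Re}(b_x\bar f^2)\big),$$
and Gronwall's inequality shows that $f(0)=0$ implies $f=0$. \qed

\section{A technical lemma}

Let $G=(G^b)$ be a holomorphic map from $\cD(\frac12,r)$ into $\ell^1$, with
$|G|_1\le\Gamma$. Its components are indexed by pairs $b=(j,\iota)$, where
$\iota=\pm1$, or $\iota=0$ and $j\in J$. Expand
$$G^b=\sum_{m\ge0}\ \sum_{k\in\Z^J,\ \ba\in\cI^m}
G^b_{k,\ba}\,e^{\ii k\cdot\theta}\zeta_\ba ,$$
with coefficients symmetric in $\ba$. Assume that $G$ is equivariant, that is,
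$G^b_{k,\ba}=0$ unless $l(k,\ba)-\be_b\in\Lambda$. The examples are $P^\theta$,
$P^\zeta$ and $W-W_0$.

\begin{Lem}\label{tame}
The following hold, with constants depending only on $J,r,q$.
\begin{enumerate}
\item[(a)] $\sum_b|G^b_{k,\ba}|\le\Gamma e^{-|k|/2}(3/r)^m$. If
$G^b_{k,\ba}\ne0$, then $\jb b\le C(m+1)\jb k\max_i\jb{a_i}$, where an empty
maximum is $1$.
\item[(b)] For $q\ge1$ there is $r_*>0$ such that the expansion converges
absolutely in $\ell^2_q$ on the set $|\mathrm{Im}\,\theta|_\infty<\frac14$,
$\|\zeta\|_q<r_*$. There $G$ is holomorphic into $\ell^2_q$, and the sum of its
terms of degree at least $m$ has norm at most $C_m\Gamma\|\zeta\|_q^m$.
\item[(c)] For $q\ge0$ and $|\mathrm{Im}\,\theta|_\infty<\frac14$, the norms of
$G(\theta,0)$ in $\ell^2_q$ and of $\partial_\zeta G(\theta,0)$ on $\ell^2_q$
are at most $C\Gamma$. Both are holomorphic in $\theta$.
\end{enumerate}
\end{Lem}

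\begin{proof}
By Cauchy's estimate, the $k$-th Fourier coefficient of the Taylor term of
degree $m$ is a homogeneous polynomial on $\ell^1$ of norm at most
$\Gamma e^{-|k|/2}r^{-m}$. Polarization multiplies the norm by at most
$m^m/m!\le3^m$. Evaluating the multilinear form on basis vectors gives the
first bound in (a). For $a=(j,\iota)$ put $\pi(a)=\iota j$, and put
$\pi(k)=\sum jk_j$. Equivariance gives
\begin{equation}\label{mom}
\pi(b)=\pi(k)+\pi(a_1)+\dots+\pi(a_m),
\end{equation}
and the second bound in (a) follows.

The function $\pi$ takes each value at most $n+2$ times. Define sequences on
$\Z$ by
$$f(j)=\sum_{\pi(a)=j}\jb a^q|\zeta_a|,\qquad g(j)=\sum_{\pi(a)=j}|\zeta_a| .$$
Then $\|f\|_{\ell^2}\le C\|\zeta\|_q$ and $|g|_1=|\zeta|_1$. For $m\ge1$ and
$q\ge0$, part (a) and \eqref{mom} give
$$\jb b^q\sum_\ba|G^b_{k,\ba}\zeta_\ba|\le
C\Gamma\jb k^qe^{-|k|/2}(m+1)^{q+1}(3/r)^m\,
\big(f*g^{*(m-1)}\big)\big(\pi(b)-\pi(k)\big).$$
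Multiply by $e^{|k|/4}$, apply Young's inequality, and sum over $k$. The terms
of degree $m$, taken in absolute value, then have $\ell^2_q$ norm at most
$$C\Gamma(m+1)^{q+1}(3/r)^m\,\|\zeta\|_q\,|\zeta|_1^{m-1}.$$
By (a), the terms of degree $0$ have norm at most $C\Gamma$. The cases $m=0,1$
give (c). For $q\ge1$ we have $|\zeta|_1\le C\|\zeta\|_q$, and summing over $m$
gives (b).
\end{proof}

\section{The gauge transformation}

We prove Proposition \ref{gauge}. Functions with Fourier coefficients in
$\ell^1$ form a Banach algebra. Let $D^{-1}$ be the multiplier that equals
$1/j$ for $j\ne0$ and $0$ for $j=0$. For $w\in\ell^1$ we have
$u=[w]+D^{-1}w$ and $Du=w-[w]$. Define
\begin{equation}\label{G}
\phi=D^{-1}|u|^2,\qquad g=Du+\tfrac\epsilon2|u|^2u,\qquad
v=\cG(w)=[u]+e^{\epsilon\phi}g-[e^{\epsilon\phi}g].
\end{equation}
The function $e^{\epsilon\phi}g$ is the periodic form of the second unknown in
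\cite{HO}.

Call an expression \emph{regular} if it is an entire map of $(w,\bar w)$ into
$\ell^1$ whose norm $|\cdot|_1^\Pi$ is bounded on bounded sets, uniformly in
$0<\epsilon\le1$. The expressions $u$, $Du$, $\phi$ and
$(e^{\epsilon\phi}-1)/\epsilon$ are regular. Regularity is preserved by sums,
products, conjugation, $[\,\cdot\,]$, $D^{-1}$ and $\Xi*$. We write $\equiv$
for equality up to a regular expression. In particular
$(\cG(w)-w)/\epsilon\equiv0$.

Let $w\in H^3$, and put $\cL=\ii\partial_t-D^2$, where $\partial_t$ is the
derivative along the field of \eqref{moving}. We use the identities
$$\cL(f_1f_2)=f_1\cL f_2+f_2\cL f_1-2Df_1\,Df_2,\qquad
\cL\bar f=-\overline{\cL f}-2D^2\bar f .$$
By \eqref{moving}, $\cL u\equiv0$, and hence $\cL\bar u\equiv-2D^2\bar u$.
Therefore
$$\cL(|u|^2u)\equiv-2u^2D^2\bar u,\qquad
\cL\phi\equiv-2D^{-1}(uD^2\bar u)\equiv-2D^{-1}D(uD\bar u)\equiv0 .$$
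Applying $D$ to \eqref{moving} and using $D\phi=|u|^2-\mu$, we find
$$\epsilon^{-1}(\cL Du-\Xi*Du)=D^2\big((|u|^2-2\mu)u\big)
\equiv2D\phi\,D^2u+u^2D^2\bar u .$$
In $\cL g$ the terms containing $D^2\bar u$ cancel, so
$$\epsilon^{-1}(\cL g-\Xi*Du)\equiv2D\phi\,D^2u\equiv2D\phi\,Dg .$$
The exponential factor removes this last term, because
$$\cL(e^{\epsilon\phi}g)=e^{\epsilon\phi}\Big(\cL g-2\epsilon D\phi\,Dg
+\epsilon g\big(\cL\phi-\epsilon(D\phi)^2\big)\Big).$$
Hence $\epsilon^{-1}\big(\cL(e^{\epsilon\phi}g)-\Xi*Du\big)\equiv0$. Moreover
$\cL[u]=0$, the operator $\cL$ commutes with $[\,\cdot\,]$, and
$\epsilon^{-1}\Xi*(v-Du)\equiv0$. We conclude that
$\cL v=\Xi*v+\epsilon\tilde B(w;\xi)$ with $\tilde B$ regular. If $Y(w)$ denotes
the field of \eqref{moving} in the variable $w$, this says
\begin{equation}\label{push}
\ii\,d\cG(w)Y(w)=D^2v+\Xi*v+\epsilon\tilde B(w;\xi),\qquad v=\cG(w),\quad
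w\in H^3 .
\end{equation}

Since $\cG=\mathrm{id}+O(\epsilon)$ on bounded sets, for small $\epsilon$ the
contraction principle gives a holomorphic inverse
$\cG^{-1}=\mathrm{id}+O(\epsilon)$ on $\mathcal B$, and $d\cG$ is invertible on
its range. Put $B=\tilde B\circ\cG^{-1}$. By \eqref{G}, $\cG$ is real,
equivariant and commutes with $S$, and so the same holds for $\cG^{-1}$. Since
$Y$ is equivariant and reversible, \eqref{push} shows that $-\ii\tilde B$ has
these symmetries on $H^3$, and by density everywhere. This proves (a).

For a curve as in (b), comparing \eqref{semi} with \eqref{push} gives
$d\cG(w)\big(\dot w-Y(w)\big)=0$. Hence $\dot w=Y(w)$. \qed

\begin{thebibliography}{99}

\bibitem{Arn63} V.~I. Arnold. Proof of a theorem of A.~N. Kolmogorov on the
invariance of quasi-periodic motions under small perturbations of the
Hamiltonian. {\em Russian Math. Surveys}, 18:9--36, 1963.

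\bibitem{Arn64} V.~I. Arnold. Instability of dynamical systems with many
degrees of freedom. {\em Dokl. Akad. Nauk SSSR}, 156:9--12, 1964.

\bibitem{BG} D.~Bambusi and B.~Gr\'ebert. Birkhoff normal form for partial
differential equations with tame modulus. {\em Duke Math. J.}, 135:507--567,
2006.

\bibitem{BBP} M.~Berti, L.~Biasco, and M.~Procesi. KAM for reversible
derivative wave equations. {\em Arch. Ration. Mech. Anal.}, 212:905--955, 2014.

\bibitem{Bou} J.~Bourgain. Construction of approximative and almost periodic
solutions of perturbed linear Schr\"odinger and wave equations. {\em Geom.
Funct. Anal.}, 6:201--230, 1996.

\bibitem{CGL} H.~Cong, M.~Gao, and J.~Liu. Long time stability of KAM tori for
nonlinear wave equation. {\em J. Differential Equations}, 258:2823--2846, 2015.

\bibitem{CLY} H.~Cong, J.~Liu, and X.~Yuan. Stability of KAM tori for nonlinear
Schr\"odinger equation. {\em Mem. Amer. Math. Soc.}, 239(1134), 2016.

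\bibitem{DGGS} E.~Diana, L.~Galgani, A.~Giorgilli, and A.~Scotti. On the direct
construction of formal integrals of a Hamiltonian system near an equilibrium
point. {\em Boll. Un. Mat. Ital.}, 11:84--89, 1975.

\bibitem{FG} E.~Faou and B.~Gr\'ebert. Quasi-invariant modified Sobolev norms
for semi linear reversible PDEs. {\em Nonlinearity}, 23:429--443, 2010.
arXiv:0908.3112.

\bibitem{Gio} A.~Giorgilli. Rigorous results on the power expansions for the
integrals of a Hamiltonian system near an elliptic equilibrium point. {\em Ann.
Inst. H. Poincar\'e Phys. Th\'eor.}, 48:423--439, 1988.

\bibitem{HO} N.~Hayashi and T.~Ozawa. On the derivative nonlinear Schr\"odinger
equation. {\em Physica D}, 55:14--36, 1992.

\bibitem{Her} S.~Herr. On the Cauchy problem for the derivative nonlinear
Schr\"odinger equation with periodic boundary condition. {\em Int. Math. Res.
Not.}, 2006. arXiv:math/0512461.

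\bibitem{HXY} S.~Hu, H.~Xue, and X.~Yuan. Long time stability for KAM tori of
the derivative nonlinear Schr\"odinger equation. arXiv:2401.11639, 2024.

\bibitem{Kol} A.~N. Kolmogorov. On conservation of conditionally periodic
motions for a small change in Hamilton's function. {\em Dokl. Akad. Nauk SSSR},
98:527--530, 1954.

\bibitem{Kuk93} S.~B. Kuksin. {\em Nearly integrable infinite-dimensional
Hamiltonian systems}. Lecture Notes in Math. 1556, Springer, 1993.

\bibitem{Kuk97} S.~B. Kuksin. On small-denominators equations with large
variable coefficients. {\em Z. Angew. Math. Phys.}, 48:262--271, 1997.

\bibitem{LY10} J.~Liu and X.~Yuan. Spectrum for quantum Duffing oscillator and
small-divisor equation with large-variable coefficient. {\em Comm. Pure Appl.
Math.}, 63:1145--1172, 2010.

\bibitem{LY11} J.~Liu and X.~Yuan. A KAM theorem for Hamiltonian partial
differential equations with unbounded perturbations. {\em Comm. Math. Phys.},
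307:629--673, 2011.

\bibitem{LY14} J.~Liu and X.~Yuan. KAM for the derivative nonlinear
Schr\"odinger equation with periodic boundary conditions. {\em J. Differential
Equations}, 256:1627--1652, 2014.

\bibitem{MG} A.~Morbidelli and A.~Giorgilli. Superexponential stability of KAM
tori. {\em J. Stat. Phys.}, 78:1607--1617, 1995.

\bibitem{Mos62} J.~Moser. On invariant curves of area-preserving mappings of an
annulus. {\em Nachr. Akad. Wiss. G\"ottingen II}, 1--20, 1962.

\bibitem{Mos67} J.~Moser. Convergent series expansions for quasi-periodic
motions. {\em Math. Ann.}, 169:136--176, 1967.

\bibitem{Neh} N.~N. Nekhoroshev. An exponential estimate of the time of
stability of nearly integrable Hamiltonian systems. {\em Uspehi Mat. Nauk},
32(6):5--66, 1977.

\bibitem{Pos96} J.~P\"oschel. A KAM-theorem for some nonlinear partial
differential equations. {\em Ann. Scuola Norm. Sup. Pisa}, 23:119--148, 1996.

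\bibitem{Pos11} J.~P\"oschel. KAM \`a la R. {\em Regul. Chaotic Dyn.},
16:17--23, 2011.

\bibitem{Rus} H.~R\"ussmann. KAM iteration with nearly infinitely small steps
in dynamical systems of polynomial character. {\em Discrete Contin. Dyn. Syst.
Ser. S}, 3:683--718, 2010.

\bibitem{Rya} R.~A. Ryan. Holomorphic mappings on $\ell_1$. {\em Trans. Amer.
Math. Soc.}, 302:797--811, 1987.

\bibitem{Way} C.~E. Wayne. Periodic and quasi-periodic solutions of nonlinear
wave equations via KAM theory. {\em Comm. Math. Phys.}, 127:479--528, 1990.

\bibitem{WY} Y.~Wu and X.~Yuan. On the construction of almost periodic
solutions for the derivative nonlinear Schr\"odinger equation.
arXiv:2604.23202, 2026.

\bibitem{YZ} X.~Yuan and J.~Zhang. Long time stability of Hamiltonian partial
differential equations. {\em SIAM J. Math. Anal.}, 46:3176--3222, 2014.

\bibitem{ZGY} J.~Zhang, M.~Gao, and X.~Yuan. KAM tori for reversible partial
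differential equations. {\em Nonlinearity}, 24:1189--1228, 2011.

\end{thebibliography}

\end{document}
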